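# Duality forces the hidden symmetry, and generically there is no other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giardinà, Kurchan, Redig and Vafayi showed that symmetries of a Markov generator correspond to self-duality functions, and derived the classical dualities from hidden Lie algebra symmetries. We prove two converses. First, we classify the product dualities that do not vanish on the pair of empty configurations, for arbitrary irreducible conservative particle systems. In particular, one such self-duality, if neither trivial nor diagonal, forces reversibility, a binomial, Poisson or negative binomial product measure, and an $\mathfrak{su}(2)$, Heisenberg or $\mathfrak{su}(1,1)$ symmetry. Second, we determine all self-duality functions of the exclusion process, the inclusion process and independent walkers on every finite connected graph with generic conductances. We also treat reservoirs and asymmetric dualities of Schütz type.

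## 1. Introduction

The main theorem of Giardinà, Kurchan, Redig and Vafayi [1, Theorem 2.6] states that if $L^T=QLQ^{-1}$, then $S\mapsto SQ^{-1}$ is a bijection from the symmetries of $L$ to its self-duality functions. Their Theorem 2.10 is a version for two generators. These theorems do not say what the symmetries are, which leaves two questions.

1. Which systems have a product duality, and must it come from a Lie algebra?
2. For the models of [1], what is the space of all self-duality functions, and what is its dimension? This is asked in [1, Remark 2.7].

### Previous results

On the first question, the strongest result I know is due to Redig and Sau [2]. They assume that particles jump one at a time, with edge rates $u(\eta_x)v(\eta_y)$ of the same form in both directions. They show that a nontrivial product self-duality then singles out exclusion, inclusion and independent walkers. They also find the product dualities of these three models, including the orthogonal ones of [3]; see also [4].

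Carinci, Giardinà and Redig [5] assume reversibility and show that one specific duality function is equivalent to commutation with the annihilation operator. They classify the single-jump edge generators with this commutation property. Franceschini, Gonçalves, Hayashi and Sasada [6] allow more general jumps and classify the invariant marginals. They assume homogeneous product invariant measures and a symmetric, degree-preserving edge generator.

On the second question, duality functions can be described through eigenspaces and Jordan forms [7, 8]. This reduces the question to finding the eigenvalue multiplicities of the many-particle generator. For one particle, generic simplicity of the spectrum was proved by Poignard, Pereira and Pade [9]. Many-body results such as [10, 11] use single-site fields, which break the symmetry. Schur–Weyl duality describes the operators that commute with every edge term separately, not with one given generator.

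### Setting

Let $V$ be finite with $|V|\ge2$. Fix capacities $K_x\in\{1,2,\dots\}\cup\{\infty\}$, and put
$$\Omega=\{\eta\in\mathbb N_0^V:\eta_x\le K_x\},\qquad |\eta|=\sum_x\eta_x,\qquad \Omega_n=\{\eta\in\Omega:|\eta|=n\}.$$
The nonempty sets $\Omega_n$ are the *sectors*. Write $\delta_x$ for one particle at $x$, and $\binom\eta\zeta=\prod_x\binom{\eta_x}{\zeta_x}$. We set $0^0=1$.

A *conservative system* is a Markov generator $L$ on $\Omega$ that preserves $|\eta|$ and is irreducible on each sector. Any number of particles may move at once, at rates that depend on the whole configuration.

Let $(\hat\Omega,\hat L)$ be a second conservative system on $V$, possibly with other capacities. A function $D:\hat\Omega\times\Omega\to\mathbb R$ is a *duality* if
$$[\hat LD(\cdot,\eta)](\xi)=[LD(\xi,\cdot)](\eta)\qquad\text{for all }\xi,\eta.$$
It is a *product duality* if $D(\xi,\eta)=\prod_x d_x(\xi_x,\eta_x)$ with $d_x(0,0)=1$. Up to a constant, this normalization asks only that $D(0,0)\ne0$. The functions $a^{|\xi|}c^{|\eta|}$ are always dualities, and we call them *trivial*.

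A *product weight* is a function $w(\eta)=\prod_xw_x(\eta_x)$ with $w_x>0$ and $w_x(0)=1$. Let $F=\bigoplus_nF_n$ be the space of finitely supported functions, where $F_n=\mathbb R^{\Omega_n}$. Give it the inner product of $\ell^2(w)$, and write $*$ for the adjoint. Define
$$A_xf(\eta)=\eta_xf(\eta-\delta_x),\qquad B_xf(\eta)=r_x(\eta_x)f(\eta+\delta_x),\qquad N_xf(\eta)=\eta_xf(\eta),$$
where $r_x(n)=(n+1)w_x(n+1)/w_x(n)$, with $r_x(K_x)=0$ if $K_x<\infty$. Then $B_x=A_x^*$. Let $A,B,N$ denote the sums over $x\in V$.

We call $w$ *classical of type* $(\sigma,\alpha)$ if
$$r_x(n)=\alpha_x+\sigma n\quad(0\le n\le K_x),\qquad \sigma\in\{-1,0,1\},\quad\alpha_x>0.$$
Then $K_x=\alpha_x$ if $\sigma=-1$, and $K_x=\infty$ otherwise. These are the binomial, Poisson and negative binomial weights. For them,
$$[N_x,A_x]=A_x,\qquad [N_x,B_x]=-B_x,\qquad [B_x,A_x]=\alpha_x+2\sigma N_x. \tag{1}$$
So $A$ and $B$ generate the $\mathfrak{su}(2)$, Heisenberg or $\mathfrak{su}(1,1)$ algebra of [1].

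Finally, put
$$D^w_{a,b,c}(\xi,\eta)=\prod_{x\in V}\ \sum_{j=0}^{\min(\xi_x,\eta_x)}\binom{\xi_x}{j}\binom{\eta_x}{j}\frac{a^{\xi_x-j}\,b^j\,c^{\eta_x-j}}{w_x(j)}.$$
The duality function of [1] is $D^{\rm cl}(\xi,\eta):=D^w_{0,1,1}(\xi,\eta)=\binom\eta\xi/w(\xi)$. The choice $a=c=0$ gives a function supported on the diagonal.

### Results

**Theorem 1.** Let $D$ be a nontrivial product duality between two conservative systems. Then:

1. $\hat\Omega=\Omega$, some product weight $w$ is stationary for $L$, and $\hat L$ is the time reversal $L^*$.
2. $D=D^w_{a,b,c}$ for some real $a,b,c$ with $b\ne0$.
3. If $c\neq0$, then $[L,A]=0$. If $a\ne0$, then $[L,B]=0$.
4. If $(a,c)\ne(0,0)$, then $w$ can be chosen classical.

Conversely, statements 1–3 imply that $D$ is a duality.

**Corollary 2.** A conservative system has a product self-duality that is neither trivial nor diagonal if and only if it is reversible for a classical weight $w$ and commutes with $A$ and $B$. In that case its product self-dualities are exactly the functions $D^w_{a,b,c}$ with $(a,b,c)\in\mathbb R^3$.

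The sufficiency direction is essentially known [1, 2, 4]. The new part is necessity. It holds without assuming single jumps, pair interactions, homogeneity, reversibility or a product stationary measure.

For the second question, fix a classical weight and a connected graph $(V,E)$. Put $L(\kappa)=\sum_{xy\in E}\kappa_{xy}L_{xy}$, where
$$L_{xy}=A_xB_y+A_yB_x-\alpha_yN_x-\alpha_xN_y-2\sigma N_xN_y. \tag{2}$$
A particle jumps from $x$ to $y$ at rate $\kappa_{xy}\eta_x(\alpha_y+\sigma\eta_y)$. For $\sigma=-1,0,1$ these are, respectively, partial exclusion, independent walkers and inclusion. Let $\mathcal D_{m,n}$ be the space of self-dualities of $L(\kappa)$ supported on $\Omega_m\times\Omega_n$. A function is a self-duality exactly when each of its blocks is one.

**Theorem 3.** For every connected graph, every type $(\sigma,\alpha)$ and Lebesgue-almost every $\kappa\in(0,\infty)^E$, the generator $L=L(\kappa)$ has simple spectrum on every sector. For such $\kappa$,
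$$\dim\mathcal D_{m,n}=\min(|\Omega_m|,|\Omega_n|).$$
For $m\le n$, a basis of $\mathcal D_{m,n}$ is given by the restrictions to $\Omega_m\times\Omega_n$ of
$$(\xi,\eta)\mapsto[L^jD^{\rm cl}(\xi,\cdot)](\eta),\qquad 0\le j<\min(|\Omega_m|,|\Omega_n|).$$
For $m>n$, exchange $\xi$ and $\eta$. These conclusions hold in particular whenever the $\kappa_e$ are algebraically independent over $\mathbb Q(\alpha)$.

Thus the symmetries found in [1], together with $L$ itself, generate all symmetries, block by block. For $\sigma=-1$, the theorem says that the Heisenberg model with arbitrary spins and generic couplings on any connected graph has no degeneracy beyond its $SU(2)$ multiplets. Genericity cannot be dropped: the homogeneous complete graph on three or more vertices has a multiple eigenvalue already for one particle.

Now attach reservoirs at a nonempty set $\partial\subset V$. Take $\rho_x\ge0$, with $\rho_x\le1$ if $\sigma=-1$, and put
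$$\mathcal Lf(\eta)=L(\kappa)f(\eta)+\sum_{x\in\partial}\gamma_x\Big[(1+\sigma\rho_x)\eta_x\big(f(\eta-\delta_x)-f(\eta)\big)+\rho_x(\alpha_x+\sigma\eta_x)\big(f(\eta+\delta_x)-f(\eta)\big)\Big].$$

**Theorem 4.** For almost every positive $(\kappa,\gamma)$, and for all $\rho$ and $n$, the operator $\mathcal L$ has simple spectrum on the polynomial functions of degree at most $n$. In particular, every symmetry of the boundary-driven exclusion process with such parameters is a polynomial in its generator.

The last result concerns the asymmetric dualities of Schütz [12] and of Carinci, Giardinà, Redig and Sasamoto [13]. These were derived from a quantum group symmetry. Up to conserved factors they have the form (3) below, and we show that this form forces the quantum group.

Let $V=\{1,\dots,\ell\}$ and $q>0$ with $q\ne1$. Write $[n]=(1-q^n)/(1-q)$ and $\eta_{>x}=\sum_{y>x}\eta_y$.

**Theorem 5.** Suppose that a conservative system $L$ has a self-duality
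$$D(\xi,\eta)=q^{\sum_{y<x}\eta_y\xi_x}\prod_xd_x(\xi_x,\eta_x), \tag{3}$$
where $d_x(0,\cdot)=1$, $d_x(k,0)=0$ for $k\ge1$, and $d_x(1,1)\ne0$ for some $x$. Then $L$ is reversible for a product weight $w$, and there are constants $u_0,\dots,u_\ell$ such that
$$[n+1]\,w_x(n+1)/w_x(n)=u_{x-1}q^n-u_x\qquad(0\le n\le K_x),$$
where $w_x(K_x+1)=0$. Moreover, $L$ commutes with
$$A_qf(\eta)=\sum_xq^{\eta_{>x}}[\eta_x]f(\eta-\delta_x)$$
and with $B_q=A_q^*$, and
$$B_qA_q-qA_qB_q=u_0q^{2N}-u_\ell. \tag{4}$$

After rescaling, (4) is the commutation relation of $U_{\sqrt q}(\mathfrak{sl}_2)$ if $u_0u_\ell\ne0$, and that of a $q$-oscillator algebra otherwise.

## 2. Proof of Theorem 1

Let $\pi_n$ and $\hat\pi_k$ be the stationary laws on the sectors. They are strictly positive. Averaging the duality relation against a stationary law gives a harmonic function, which is constant on sectors by irreducibility. Hence every duality has the following two properties.

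- **(I)** For each $k$, the sum $\sum_{\xi\in\hat\Omega_k}\hat\pi_k(\xi)D(\xi,\eta)$ depends only on $|\eta|$.
- **(II)** For each $n$, the sum $\sum_{\eta\in\Omega_n}\pi_n(\eta)D(\xi,\eta)$ depends only on $|\xi|$.

We will repeatedly compare the configurations $n\delta_x$ and $(n-1)\delta_x+\delta_y$, where $y\ne x$ and $1\le n\le K_x$.

**Lemma 6.** Let $u_x(k,j)$ be defined for $k\le\hat K_x$ and $j\le K_x$, with $u_x(0,j)=\mathbf 1_{j=0}$. Let $p(\xi,\zeta)>0$. Suppose that, for each $k$,
$$\sum_{\xi\in\hat\Omega_k}p(\xi,\zeta)\prod_xu_x(\xi_x,\zeta_x)$$
depends only on $|\zeta|$. Then $u_x(k,j)=0$ whenever $j>k$.

*Proof.* Use induction on $k$, the case $k=0$ being assumed. Let $j>k\ge1$.

At $\zeta=j\delta_x$, the terms with $\xi_x<k$ vanish by induction. The sum is therefore $p(k\delta_x,\zeta)u_x(k,j)$.

At $\zeta=(j-1)\delta_x+\delta_y$, the terms with $\xi_y=0$ vanish because $u_y(0,1)=0$. The other terms have $\xi_x\le k-1<j-1$ and vanish by induction. The two sums are equal, so $u_x(k,j)=0$. ∎

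**Step 1: the first row and column.** By (I) with $k=0$, the product $\prod_xd_x(0,\eta_x)$ depends only on $|\eta|$. Hence $d_x(0,n)=d_x(0,n-1)d_y(0,1)$. It follows that $d_x(0,n)=c^n$, with $c$ independent of $x$. In the same way, (II) gives $d_x(k,0)=a^k$.

**Step 2: diagonalizing $d_x$.** The matrix $\big(\binom njc^{n-j}\big)_{n,j}$ is lower unitriangular, with inverse obtained by replacing $c$ by $-c$. So there are unique numbers $m_x(i,j)$ such that
$$d_x(k,n)=\sum_{i\le k,\ j\le n}\binom kia^{k-i}\,m_x(i,j)\binom njc^{n-j}.$$
Put $u_x(k,j)=\sum_{i\le k}\binom kia^{k-i}m_x(i,j)$. Step 1 gives $u_x(0,j)=\mathbf 1_{j=0}$. Also,
$$U(\xi,\zeta):=\prod_xu_x(\xi_x,\zeta_x)=\sum_{\eta\le\zeta}\binom\zeta\eta(-c)^{|\zeta|-|\eta|}D(\xi,\eta).$$
Vandermonde's identity $\sum_{|\eta|=n}\binom\zeta\eta=\binom{|\zeta|}n$ shows that $U$ inherits property (I).

By Lemma 6, $u_x(k,j)=0$ for $j>k$. Inverting the triangular relation between $u_x$ and $m_x$ gives $m_x(i,j)=0$ for $j>i$. Exchanging the two systems and using (II) gives $m_x(i,j)=0$ for $i>j$. Writing $m_x(j)=m_x(j,j)$, we obtain
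$$d_x(k,n)=\sum_{j\le\min(k,n)}\binom kj\binom nja^{k-j}c^{n-j}m_x(j),\qquad m_x(0)=1. \tag{5}$$

Let $m(\zeta)=\prod_xm_x(\zeta_x)$ on $\Omega\cap\hat\Omega$, and let $m=0$ elsewhere. Property (I) for $U$ now says that, for each $k$,
$$m(\zeta)\sum_{\xi\in\hat\Omega_k,\ \xi\ge\zeta}\hat\pi_k(\xi)\binom\xi\zeta a^{k-|\zeta|}\quad\text{depends only on }|\zeta|,\qquad\zeta\in\Omega. \tag{6}$$

**Step 3: the stationary laws.** Take $|\zeta|=k$ in (6). For $1\le k\le\min(K_x,\hat K_x+1)$, this gives
$$\hat\pi_k(k\delta_x)\,m_x(k)=\hat\pi_k\big((k-1)\delta_x+\delta_y\big)\,m_x(k-1)\,m_y(1), \tag{7}$$
where the left side is $0$ if $k>\hat K_x$.

The case $k=1$ shows that all the numbers $m_x(1)$ have the same sign $s\in\{-1,0,1\}$. If $s=0$, then (7) gives $m_x(k)=0$ for all $k\ge1$, and $D$ is trivial. So $s\neq0$.

Induction in (7) now shows, for every $k\le K_x$, that $k\le\hat K_x$ and that $m_x(k)$ has sign $s^k$. Thus $K_x\le\hat K_x$, and by symmetry $\hat\Omega=\Omega$.

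Choose any $b$ of sign $s$, and put $w_x(j)=b^j/m_x(j)>0$. Then (5) says that $D=D^w_{a,b,c}$. By (6) with $|\zeta|=k$, the law $\hat\pi_k$ is proportional to $w$ on $\Omega_k$. By symmetry, so is $\pi_k$.

**Step 4: the weight is classical.** Suppose that $a\neq0$. The case $c\ne0$ follows by exchanging the two systems. For $|\zeta|=k-1$, the expression in (6) equals
$$\frac{a\,b^{k-1}}{\sum_{\xi\in\Omega_k}w(\xi)}\sum_xr_x(\zeta_x).$$
Hence $\sum_xr_x(\zeta_x)$ depends only on $|\zeta|$. (The highest sector, if there is one, is a single point.) The usual comparison gives
$$r_x(n)-r_x(n-1)=r_y(1)-r_y(0)\qquad(x\ne y,\ 1\le n\le K_x).$$
So $r_x(n)=\alpha_x+\sigma n$, with a common real slope $\sigma$ and with $\alpha_x=r_x(0)>0$. Replacing $b$ by $tb$, for $t>0$, multiplies every $r_x$ by $t$. We may therefore take $\sigma\in\{-1,0,1\}$.

**Step 5: the generators.** For any kernel $D$ and $f\in F$, put
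$$Tf(\eta)=\sum_\xi w(\xi)f(\xi)D(\xi,\eta).$$
By the definition of the adjoint,
$$D\text{ is a duality}\iff LT=T\hat L^*\text{ on }F. \tag{8}$$
We have
$$e^{cA}f(\eta)=\sum_{\zeta\le\eta}\binom\eta\zeta c^{|\eta|-|\zeta|}f(\zeta),\qquad e^{aB}f(\zeta)=\frac1{w(\zeta)}\sum_{\xi\ge\zeta}\binom\xi\zeta a^{|\xi|-|\zeta|}w(\xi)f(\xi).$$
The first operator is invertible on the space of all functions, and the second is invertible on $F$. All sums are finite. For $D=D^w_{a,b,c}$ these formulas give $T=e^{cA}b^Ne^{aB}$, a factorization of the kind used in [4]. So (8) is equivalent to
$$e^{-cA}Le^{cA}=b^Ne^{aB}\hat L^*e^{-aB}b^{-N}\quad\text{on }F.$$

The left side is $L+c[L,A]$ plus terms that raise the sector index by at least two. The right side is $\hat L^*+(a/b)[B,\hat L^*]$ plus terms that lower it by at least two. Equality therefore forces
$$L=\hat L^*,\qquad c[L,A]=0,\qquad a[L,B]=0.$$
Conversely, these three conditions make both sides equal to $L$. This proves Theorem 1. ∎

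*Proof of Corollary 2.* If $\hat L=L$, Theorem 1 gives $L=L^*$. The conditions $[L,A]=0$ and $[L,B]=0$ are then adjoint to each other. This proves the equivalence, with $D^{\rm cl}$ as the required duality in the converse direction.

The ratio of two stationary product weights is a product function that depends only on $|\eta|$. As in Step 1, it equals $t^{|\eta|}$, and this factor can be absorbed into $b$. Theorem 1 therefore gives the stated list, the trivial dualities being those with $b=0$. ∎

## 3. Two lemmas for the spectral problem

Fix a classical weight. For $U\subset V$, write $F^U$ for the function space of the sites in $U$, and $A_U,B_U,N_U,\alpha_U$ for the sums over $U$. The *compression* of an operator $Y$ to a subspace $W$ is $P_WY|_W$, where $P_W$ is the orthogonal projection.

### Multiplets

Let $v\in F_k^U$ be a unit vector with $B_Uv=0$, and put $\beta=\alpha_U+2\sigma k$. By (1),
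$$B_UA_U^jv=j\big(\beta+\sigma(j-1)\big)A_U^{j-1}v,\qquad \|A_U^jv\|^2=j!\prod_{i<j}(\beta+\sigma i).$$
In particular $\beta\ge0$. We call $M=\operatorname{span}\{A_U^jv:j\ge0\}$ a *multiplet of lowest degree $k$*. It has dimension one in each degree $n\ge k$ if $\sigma\ge0$, and in each degree $k\le n\le\alpha_U-k$ if $\sigma=-1$. Any two multiplets of $F^U$ therefore share a degree.

If $\beta>0$, the same formulas identify $M$ isometrically with the space of a single site $\bullet$ with parameter $\beta$. Under this identification, $A_U,B_U,N_U-k$ become $A_\bullet,B_\bullet,N_\bullet$. If $\beta=0$, then $M=\mathbb Rv$.

Since $B_U=A_U^*$, we have $F^U_n=(F^U_n\cap\ker B_U)\oplus A_UF^U_{n-1}$. Let $S$ be self-adjoint and commute with $A_U,B_U,N_U$. Diagonalizing $S$ on each space $F_n^U\cap\ker B_U$ decomposes $F^U$ into orthogonal multiplets, on each of which $S$ is a scalar. Consequently:

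> **(M)** $S$ has simple spectrum on every sector if and only if these scalars are pairwise distinct. In that case the multiplets are exactly the eigenspaces of $S$.

For $U=\{x,y\}$, the identity $A_zB_z=N_z(\alpha_z+\sigma(N_z-1))$ turns (2) into
$$L_{xy}=A_UB_U-N_U\big(\alpha_U+\sigma(N_U-1)\big). \tag{9}$$
By (1), this operator is self-adjoint and commutes with $A_U,B_U,N_U$. Hence $L(\kappa)$ is self-adjoint and commutes with $A,B,N$ for every real $\kappa$.

On a sector of the two-site system, $L_{xy}$ generates an irreducible birth–death chain, so its spectrum there is simple. By (M), its eigenspaces in $F^{\{x,y\}}$ are multiplets.

The next lemma is a form of the Wigner–Eckart projection formula. Replacing strongly coupled sites by one effective spin is also the idea behind real-space renormalization [14].

**Lemma 7.** Let $M\subset F^U$ be the multiplet generated by $v$, let $y\in U$, and put $\nu=\langle v,N_yv\rangle$. There is a real number $\lambda$, equal to $0$ if $\beta=0$, with the following properties.

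1. The compression of $N_y$ to $M$ is $\nu+\lambda N_\bullet$. For $z\notin U$, the compression of $L_{yz}$ to $M\otimes F^{\{z\}}$ is $\lambda L_{\bullet z}-\alpha_z\nu$. Terms containing $\lambda$ are omitted when $\lambda=0$.
2. If $\lambda=0$, then $\sigma=-1$ and $\nu=\alpha_y/2$.
3. If $\lambda=0$ and $U=\{x,y\}$, then $L_{xy}$ acts on $M$ as the scalar $-\alpha_y(\alpha_x+\alpha_y+2)/2$.

*Proof.* The projection $P=P_M$ commutes with $A_U$ and preserves degree. So $PA_yv=\lambda A_Uv$ for some $\lambda$. If $\beta=0$, then $A_Uv=0$, and we choose $\lambda=0$. In all cases,
$$\lambda\beta=\langle A_yv,A_Uv\rangle=\langle B_UA_yv,v\rangle=\alpha_y+2\sigma\nu. \tag{10}$$
Since $\nu\ge0$ and $\alpha_y>0$, this proves statement 2.

The operator $A_y$ commutes with $A_U$, so its compression is $\lambda A_\bullet$. Taking adjoints, the compression of $B_y$ is $\lambda B_\bullet$. The identity
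$$N_yA_U^jv=A_U^jN_yv+jA_U^{j-1}A_yv$$
shows that the compression of $N_y$ is $\nu+\lambda N_\bullet$. Substituting these into (2) and using (10) proves statement 1.

For statement 3, we have $\sigma=-1$ and $B_xv=-B_yv$. Taking squared norms gives
$$\langle v,N_x(\alpha_x+1-N_x)v\rangle=\langle v,N_y(\alpha_y+1-N_y)v\rangle.$$
On $F_k^U$ we have $N_x=k-N_y$. The quadratic terms cancel, leaving
$$k(\alpha_x+1-k)=\nu(\alpha_x+\alpha_y+2-2k).$$
With $\nu=\alpha_y/2$, this becomes
$$k(\alpha_x+\alpha_y+1-k)=\alpha_y(\alpha_x+\alpha_y+2)/2.$$
By (9), the left side is minus the eigenvalue of $L_{xy}$ on $M$. ∎

### A trace identity for degenerate pencils

For exclusion, $\lambda$ can vanish even when $\beta>0$; an example is $\alpha_x=6$, $\alpha_y=4$, $k=3$. So first-order perturbation theory alone does not remove all degeneracies. We handle this by comparing the weak and strong coupling limits of the same edge.

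**Lemma 8.** Let $X,Y$ be self-adjoint operators on a finite-dimensional real inner product space. Suppose that $X+tY$ has a multiple eigenvalue for every real $t$. Then there are $r\ge1$ and real numbers $\theta_1,\dots,\theta_r,\theta'_1,\dots,\theta'_r$ such that:

- each $\theta_i$ is a multiple eigenvalue of the compression of $Y$ to some eigenspace of $X$;
- each $\theta'_i$ is an eigenvalue of $Y$, and the compression of $X$ to $\ker(Y-\theta_i')$ has a multiple eigenvalue;
- $\sum_i\theta_i=\sum_i\theta_i'$.

*Proof.* The polynomial $p(z,s,t)=\det(z-sX-tY)$ is homogeneous and monic in $z$. Its discriminant in $z$ vanishes identically. By Gauss's lemma, $p=Q^2R$ for some real polynomials $Q,R$, with $Q$ monic in $z$ of degree $r\ge1$. A factor of a homogeneous polynomial is homogeneous. So the sum of the roots of $Q(\cdot,s,t)$ is a linear form $\tau's+\tau t$.

We use Rellich's theorem and first-order perturbation theory [15, Chapter II]. Near $t=0$, the eigenvalues of $X+tY$ can be listed with multiplicity as analytic functions $\mu_j(t)$. For each eigenvalue $e$ of $X$, the derivatives $\mu_j'(0)$ with $\mu_j(0)=e$ are the eigenvalues, with multiplicity, of the compression of $Y$ to $\ker(X-e)$.

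By unique factorization over the field of meromorphic germs at $0$,
$$Q(z,1,t)=\prod_{i=1}^r\big(z-\mu_{j_i}(t)\big),$$
and each function $\mu_{j_i}$ occurs at least twice in the list. So the numbers $\theta_i=\mu_{j_i}'(0)$ have the first property. Their sum is $\tau$.

Apply the same argument to $Y+sX$ near $s=0$. This gives $Q(z,s,1)=\prod_i(z-\tilde\mu_i(s))$, where each $\tilde\mu_i$ is a repeated analytic eigenvalue. The numbers $\theta_i'=\tilde\mu_i(0)$ have the second property. They are the roots of $Q(\cdot,0,1)$, so their sum is also $\tau$. ∎

## 4. Proofs of Theorems 3 and 4

**Proposition 9.** Let $(V,E)$ be a tree, possibly with one vertex, and let $o\in V$. For every type $(\sigma,\alpha)$:

- **(a)** for almost every $\kappa\in\mathbb R^E$, the operator $L(\kappa)$ has simple spectrum on every $F_n$;
- **(b)** for almost every $(\kappa,\gamma)\in\mathbb R^E\times\mathbb R$, the operator $L(\kappa)-\gamma N_o$ has simple spectrum on every $F_{\le n}=\bigoplus_{k\le n}F_k$.

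*Proof.* We use induction on $|V|$, for all $\alpha$ simultaneously. Both statements are clear for one vertex.

Let $|V|\ge2$. Choose a leaf $x\ne o$, with neighbour $y$, and put $V'=V\setminus\{x\}$. Fix $n$, and let $W=F_n$ in case (a) and $W=F_{\le n}$ in case (b). Write the operator on $W$ as $X+tY$, where $Y=L_{xy}$, $t=\kappa_{xy}$, and $X$ is the corresponding operator of the tree on $V'$.

The discriminant of the characteristic polynomial on $W$ is a polynomial in the parameters. It suffices to find one choice of parameters for which it is nonzero. Its zero set is then null, and we may take the union over $n$.

*Choice of $X$.* Let $M\subset F^{\{x,y\}}$ be an eigenspace of $L_{xy}$. It is a multiplet; let $\beta$ and $\lambda$ be its constants, with $\lambda$ taken at the site $y$. Suppose that $\lambda\ne0$. By Lemma 7, the compression of $X$ to $M\otimes F^{V\setminus\{x,y\}}$ is, up to an additive constant, the operator of the tree on $V'$ with the following changes:

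- $\alpha_y$ is replaced by $\beta$;
- each $\kappa_{yz}$ is multiplied by $\lambda$;
- in case (b), if $y=o$, then $\gamma$ is multiplied by $\lambda$.

The parameter $\beta$ is admissible, since it is positive and is an integer when $\sigma=-1$. Multiplying coordinates by a nonzero constant preserves null sets, and there are only countably many $M$. We can therefore fix the parameters of $X$ so that the induction hypothesis holds for the system on $V'$ and for all these modified systems.

Suppose that $X+tY$ has a multiple eigenvalue on $W$ for every $t$. Let $\theta_i,\theta_i'$ be given by Lemma 8.

*Weak coupling in case (a).* By (M), each eigenspace of $X$ has the form $(M\otimes F^{\{x\}})\cap W$, where $M$ is a multiplet of $F^{V'}$. By Lemma 7, the compression of $Y$ to it is $\lambda L_{\bullet x}-\alpha_x\nu$. If $\lambda\ne0$, this acts on one sector of a two-site system and has simple spectrum. A multiple eigenvalue therefore requires $\lambda=0$, and then it equals $-\alpha_x\alpha_y/2$.

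*Weak coupling in case (b).* Each eigenspace of $X$ has the form $(\psi\otimes F^{\{x\}})\cap W$, where $\psi\in F^{V'}$ is a unit eigenvector lying in one sector. Thus $\langle\psi,A_y\psi\rangle=\langle\psi,B_y\psi\rangle=0$. With $\nu=\langle\psi,N_y\psi\rangle$, the compression of $Y$ is
$$-\alpha_x\nu-(\alpha_y+2\sigma\nu)N_x.$$
A multiple eigenvalue requires $\sigma=-1$ and $\nu=\alpha_y/2$. It again equals $-\alpha_x\alpha_y/2$.

So in both cases
$$\theta_i=-\alpha_x\alpha_y/2\qquad\text{for all }i.$$

*Strong coupling.* Each eigenspace of $Y$ has the form $(M\otimes F^{V\setminus\{x,y\}})\cap W$, where $M\subset F^{\{x,y\}}$ is a multiplet of some lowest degree $k$. If $\lambda\ne0$, this eigenspace is the space $F_{n-k}$ or $F_{\le n-k}$ of a modified system. By our choice of $X$, the compression of $X$ to it has simple spectrum. Hence each $\theta_i'$ belongs to a multiplet with $\lambda=0$, and Lemma 7 gives
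$$\theta_i'=-\alpha_y(\alpha_x+\alpha_y+2)/2\qquad\text{for all }i.$$

It follows that
$$\sum_i\theta_i-\sum_i\theta_i'=r\,\alpha_y(\alpha_y+2)/2>0,$$
contradicting Lemma 8. So some $t$ gives simple spectrum on $W$. ∎

*Proof of Theorem 3.* The discriminant of $L(\kappa)$ on $F_n$ is a polynomial in $\kappa$ with coefficients in $\mathbb Q(\alpha)$. Setting $\kappa_e=0$ outside a spanning tree and applying Proposition 9(a) shows that it is not the zero polynomial. This gives simplicity on all sectors for almost every $\kappa$, and for every algebraically independent $\kappa$.

Fix such a $\kappa$. By (8), $\mathcal D_{m,n}$ is isomorphic to the space of maps $T:F_m\to F_n$ with $LT=TL$. By (M), the eigenspaces of $L$ are multiplets. So $T$ is specified by one arbitrary scalar for each multiplet that meets both $F_m$ and $F_n$.

A multiplet of lowest degree $k$ meets $F_n$ exactly when $k\le n$ if $\sigma\ge0$, and exactly when $k\le\min(n,\alpha_V-n)$ if $\sigma=-1$. The sets of multiplets meeting $F_m$ and $F_n$ are therefore nested. Their sizes are $|\Omega_m|$ and $|\Omega_n|$, which gives the dimension formula.

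For $m\le n$, the block of $D^{\rm cl}$ corresponds to $T=A^{n-m}/(n-m)!$. This map is nonzero on every multiplet meeting both sectors. The eigenvalues of $L$ on these multiplets are distinct. By the Vandermonde determinant, the maps $L^jA^{n-m}$ with $0\le j<\min(|\Omega_m|,|\Omega_n|)$ form a basis. ∎

*Proof of Theorem 4.* Put $H=L(\kappa)-\sum_{x\in\partial}\gamma_xN_x$. Specialize to a spanning tree and one reservoir. Proposition 9(b) then shows that the discriminant of $H$ on $F_{\le n}$ is a nonzero polynomial in $(\kappa,\gamma)$. So for almost every $(\kappa,\gamma)$, the operator $H$ has simple spectrum on every $F_{\le n}$.

The functions $D^{\rm cl}(\xi,\cdot)$ with $|\xi|\le n$ form a basis of the polynomial functions of degree at most $n$. For $k\ge1$ we have
$$j\left[\tbinom{j-1}k-\tbinom jk\right]=-k\tbinom jk,$$
$$(\alpha_x+\sigma j)\left[\tbinom{j+1}k-\tbinom jk\right]=\big(\alpha_x+\sigma(k-1)\big)\tbinom j{k-1}+\sigma k\tbinom jk.$$
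Together with the self-duality of $L(\kappa)$, these identities give the absorbing duality of [1] in the form
$$\mathcal LD^{\rm cl}(\xi,\cdot)=\sum_{\xi'}H(\xi,\xi')D^{\rm cl}(\xi',\cdot)+\sum_{x\in\partial}\gamma_x\rho_x\xi_x\,D^{\rm cl}(\xi-\delta_x,\cdot).$$
Thus $\mathcal L$ is block triangular in this basis, and has the same characteristic polynomial as $H$ on $F_{\le n}$.

For exclusion, $\Omega$ is finite and every function is a polynomial. A matrix with simple spectrum commutes only with polynomials in itself. ∎

## 5. Proof of Theorem 5

Properties (I) and (II) hold for every duality. Apply Lemma 6 to (II), with the two variables exchanged and the power of $q$ included in $p$. This gives $d_x(k,n)=0$ for $k>n$.

Property (I) now shows that $\pi_k(\eta)D(\eta,\eta)$ is constant on $\Omega_k$. As in Step 3 of Section 2, $d_x(k,k)$ has sign $s^k$ for a fixed $s=\pm1$. Since $\sum_{y<x}\eta_y\eta_x=(|\eta|^2-\sum_x\eta_x^2)/2$, the law $\pi_k$ is proportional to the product weight with
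$$w_x(j)=q^{j^2/2}/|d_x(j,j)|.$$

Put $g_x(k,n)=d_x(k,n)/d_x(k,k)$. Dividing $D$ by the conserved factor $s^{|\xi|}q^{|\xi|^2/2}$ gives the self-duality $G(\xi,\eta)/w(\xi)$, where
$$G(\xi,\eta)=q^{\sum_{y<x}(\eta_y-\xi_y)\xi_x}\prod_xg_x(\xi_x,\eta_x).$$
By (I), $\sum_{|\xi|=k}G(\xi,\eta)$ depends only on $|\eta|$. Comparing $n\delta_x$ with $(n-1)\delta_x+\delta_y$ gives, for $1\le k\le n\le K_x$,
$$g_x(k,n)=\begin{cases}g_x(k,n-1)+q^{n-k}g_x(k-1,n-1),&y>x,\\ q^kg_x(k,n-1)+g_x(k-1,n-1),&y<x.\end{cases}$$
These are the two $q$-Pascal rules. Either one identifies $g_x(k,n)$ as the Gaussian binomial coefficient. In particular, $g_x(n-1,n)=[n]$.

Apply (8) to the blocks of $G/w$. The blocks with $|\eta|=|\xi|$ give $L=L^*$. The blocks with $|\eta|=|\xi|+1$ then give $[L,A_q]=0$. Taking adjoints gives $[L,B_q]=0$, where
$$B_qf(\eta)=\sum_xq^{\eta_{>x}}R_x(\eta_x)f(\eta+\delta_x),\qquad R_x(n)=[n+1]\frac{w_x(n+1)}{w_x(n)}.$$
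Hence $B_q1$ is harmonic, and so
$$\sum_xq^{\eta_{>x}}R_x(\eta_x)=h(|\eta|) \tag{11}$$
for some function $h$.

Let $0\le n\le K_x$. If $x<\ell$, evaluating (11) at $n\delta_x$ and $n\delta_x+\delta_\ell$ gives
$$h(n+1)-R_\ell(1)=q\big(h(n)-R_\ell(0)\big).$$
If $x=\ell$, evaluating it at $n\delta_\ell$ and $n\delta_\ell+\delta_1$ gives
$$h(n+1)-h(n)=q^n\big(R_1(1)-R_1(0)\big).$$
In either case, $h(n)=u_0q^n-v$ for $n\le K_x$, where $u_0$ and $v$ are determined by $h(0)$ and $h(1)$.

Put $u_x=u_0-\sum_{y\le x}R_y(0)$. Evaluating (11) at $0$ gives $v=u_\ell$. Evaluating it at $n\delta_x$ then gives $R_x(n)=u_{x-1}q^n-u_x$, as claimed.

Finally, let $A^{(x)}$ and $B^{(x)}$ be the summands of $A_q$ and $B_q$. Their definitions give $B^{(x)}A^{(y)}=qA^{(y)}B^{(x)}$ for $x\ne y$. The operator $B^{(x)}A^{(x)}-qA^{(x)}B^{(x)}$ is multiplication by
$$q^{2\eta_{>x}}\big(R_x(\eta_x)[\eta_x+1]-q[\eta_x]R_x(\eta_x-1)\big)=u_{x-1}q^{2\eta_{>x-1}}-u_xq^{2\eta_{>x}}.$$
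The sum over $x$ telescopes to (4). ∎

## References

1. C. Giardinà, J. Kurchan, F. Redig, K. Vafayi, *Duality and hidden symmetries in interacting particle systems*, J. Stat. Phys. 135 (2009). arXiv:0810.1202. Theorem numbers refer to the arXiv version.
2. F. Redig, F. Sau, *Factorized duality, stationary product measures and generating functions*, J. Stat. Phys. 172 (2018). arXiv:1702.07237.
3. C. Franceschini, C. Giardinà, *Stochastic duality and orthogonal polynomials*. arXiv:1701.09115.
4. G. Carinci, C. Franceschini, C. Giardinà, W. Groenevelt, F. Redig, *Orthogonal dualities of Markov processes and unitary symmetries*. arXiv:1812.08553.
5. G. Carinci, C. Giardinà, F. Redig, *Consistent particle systems and duality*. arXiv:1907.10583.
6. C. Franceschini, P. Gonçalves, K. Hayashi, M. Sasada, *Degree-preserving conservative processes and a unified approach for their hydrodynamics*. arXiv:2604.03548.
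7. M. Möhle, *The concept of duality and applications to Markov processes arising in neutral population genetics models*, Bernoulli 5 (1999).
8. F. Redig, F. Sau, *Stochastic duality and eigenfunctions*. arXiv:1805.01318.
9. C. Poignard, T. Pereira, J. P. Pade, *Spectra of Laplacian matrices of weighted graphs: structural genericity properties*. arXiv:1704.01677.
10. H. J. Wells, *Quantum spin chains and random matrix theory*. arXiv:1410.1666.
11. W. Lee, S. Pilatowsky-Cameo, S. Choi, *Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics*. arXiv:2609.26885.
12. G. M. Schütz, *Duality relations for asymmetric exclusion processes*, J. Stat. Phys. 86 (1997).
13. G. Carinci, C. Giardinà, F. Redig, T. Sasamoto, *A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality*. arXiv:1407.3367.
14. E. Westerberg, A. Furusaki, M. Sigrist, P. A. Lee, *Random quantum spin chains: a real-space renormalization group study*, Phys. Rev. Lett. 75 (1995).
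15. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
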